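\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{case}{Case}
\makeatletter\@addtoreset{case}{theorem}\makeatother
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\PP{\mathbb P}
\def\Bk{\operatorname{Bk}}\def\Supp{\operatorname{Supp}}
\def\ov{\overline}\def\wt{\widetilde}

\begin{document}
\title[Singularities of $\Q$-homology planes]{Singularities of $\Q$-homology planes with smooth locus of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exactly five singularities occur on $\Q$-homology planes with smooth locus of general type: $A_1$, $A_2$, $A_3$, $D_4$ and $\frac13(1,1)$. The plane with a $D_4$ point is unique. Consequently, any $\Q$-homology plane with a singular point which is neither cyclic nor of type $D_k$ is a finite quotient of an affine cone, and a smooth $\Z$-homology plane of general type has at most four automorphisms.
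\end{abstract}
\maketitle

The ground field is $\C$. Kodaira dimension and general type are meant in the logarithmic sense.

\section{Main results}

A normal surface is a $\Q$-homology plane (a $\Z$-homology plane) if its reduced rational (integral) homology vanishes. Palka \cite{P1,P2} classified the singular ones whose smooth locus is not of general type. He also proved that a plane with a non-quotient singularity is a quotient of a cone.

When the smooth locus is of general type there is one singular point, and it is a quotient singularity \cite[1.3]{P1}. Koras and Palka \cite{KP} showed that such a plane has non-negative Kodaira dimension. Gurjar, Koras, Miyanishi and Russell \cite{GKMR} proved that for $\Z$-homology planes the point is cyclic, and suggested that its order should be bounded. We find the exact list of singularities, with no assumption on integral homology.

\begin{theorem}\label{main}
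Consider singular $\Q$-homology planes with smooth locus of general type.
\begin{enumerate}[(1)]
\item The singular point of such a plane is of type $A_1$, $A_2$, $A_3$, $D_4$ or $\frac13(1,1)$.
\item Each of the five types occurs.
\item Up to isomorphism, exactly one such plane has a point of type $D_4$.
\end{enumerate}
\end{theorem}

So the cyclicity theorem of \cite{GKMR} fails for $\Q$-homology planes, but for one surface only. We also get the following extension of \cite[1.2]{P1}, where the point is assumed to be non-quotient.

\begin{corollary}\label{cones}
If a $\Q$-homology plane has a singular point which is neither a cyclic quotient singularity nor a Du Val point of type $D_k$, then it is the quotient of an affine cone over a smooth projective curve by a finite group which permutes the lines of the cone and acts freely away from the vertex. If the point is a quotient singularity with group $G$, the plane is $\C^2/G$.
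\end{corollary}

\begin{corollary}\label{groups}
The nontrivial finite groups which act faithfully on some smooth $\Q$-homology plane of general type, with no nontrivial element fixing a curve pointwise, are exactly $\Z_2$, $\Z_3$, $\Z_4$ and the quaternion group $Q_8$. A smooth $\Z$-homology plane of general type has at most four automorphisms.
\end{corollary}

The last statement proves, for $\Z$-homology planes, Koras's conjecture that there are at most six automorphisms; see \cite{Pe}, where that bound is derived from the Negativity Conjecture. We do not classify up to isomorphism the planes with a cyclic point in Theorem \ref{main}.

Section 2 contains two inequalities. One comes from Langer's form of the Bogomolov--Miyaoka--Yau inequality. The other applies an argument of Miyaoka \cite{My} to a twisted logarithmic $1$-form, which we get from the Riemann--Roch computation of Flenner and Zaidenberg \cite{FZ}. In Section 3 we construct a minimal model with boundary coefficient $\frac12$. This idea is due to Palka \cite{P3}, and was applied to smooth $\Q$-homology planes by Pe\l ka \cite{Pe}. Du Val points are treated in Section 4 and the other points in Section 5. Section 6 gives the examples and the corollaries.

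\section{Preliminaries}

\subsection{Divisors}
Our terminology is that of \cite{Mi,P1}. The \emph{weight} of a curve $C$ is $-C^2$, and $[w_1,\dots,w_r]$ is a chain of smooth rational curves with weights $w_i$. For a reduced divisor $T$, $\#T$ is the number of components and $d(T)$ is the determinant of minus the intersection matrix, with $d(0)=1$.

For a component $C$ of a reduced divisor $D$, not necessarily snc, put $\beta(C)=C\cdot(D-C)$. We call $C$ \emph{branching} if $\beta(C)\ge3$. A \emph{twig} of $D$ is a chain $T\subseteq D$ whose first component, the \emph{tip}, has $\beta=1$ and whose other components have $\beta=2$. Write $T_{<k}$ and $T_{>k}$ for its parts before and after the $k$-th component.

If all weights of $T$ are at least $2$, put $e(T)=d(T_{>1})/d(T)$, and let $\wt e(T)$ be the same number for the reversed chain. Both are reduced fractions in $(0,1)$, and $1/w_1\le e(T)<1/(w_1-1)$. The bark $\Bk T$ has coefficient $d(T_{>k})/d(T)$ at the $k$-th component. The divisor $K+D-\Bk T$ is orthogonal to all components of $T$, and $(\Bk T)^2=-e(T)$. A \emph{$(-2)$-twig} is a twig with all weights $2$; it has $e(T)=1-1/d(T)$.

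We identify divisors on a normal surface with their pull-backs by birational morphisms.

\subsection{The boundary}
Until the end of Section 5, $S'$ is a singular $\Q$-homology plane whose smooth locus $S_0$ is of general type. Let $(\ov S,D)$ be an snc-minimal smooth completion of its minimal resolution and $E$ the reduced exceptional divisor. Put $\Delta=D+E$ and $K=K_{\ov S}$. The following facts are known.

\begin{proposition}\label{known}\
\begin{enumerate}[(i)]
\item \cite[3.1--3.3]{P1} $S'$ is affine. It has one singular point $p$, of quotient type, and $\chi(S_0)=0$. The components of $\Delta$ form a basis of $H_2(\ov S,\Q)$. The divisor $D$ is a rational tree with $d(D)=-d(E)h^2$, where $h=|H_1(S',\Z)|$.
\item \cite{PS,GPS} $\ov S$ is rational.
\item \cite{GM} $S'$ contains no topologically contractible curve.
\item \cite{KP} $\kappa(K+D)\ge0$.
\end{enumerate}
\end{proposition}

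Let $n$ be the order of the local fundamental group at $p$. Since $S_0$ is neither $\C^1$- nor $\C^*$-ruled, non-branching components of $D$ have weight at least $2$. As $d(D)<0$, $D$ is not a chain. Let $T_1,\dots,T_t$, $t\ge3$, be its maximal twigs. Put
$$d_i=d(T_i),\quad e_i=e(T_i),\quad \wt e_i=\wt e(T_i),\quad e=\textstyle\sum e_i,\quad D^\#=D-\sum\Bk T_i .$$
Let $K+E^\#$ be the pull-back of the canonical divisor under the contraction of $E$. The coefficients of $E^\#$ lie in $(0,1)$, unless $p$ is Du Val, when $E^\#=0$.

A $(-1)$-curve violating almost minimality meets each connected component of the boundary at most once \cite[2.7]{P1}. So $(\ov S,\Delta)$ is almost minimal by \ref{known}(iii), and
$$P=K+D^\#+E^\#$$
is nef and big. Contract $E$ and all $T_i$ to get a surface $X$, and let $B=\sum B_j$ be the image of $D$. Then $P=K_X+B$. The numbers $B^2$ and $B_j^2$ are computed on $X$, while the weight of $B_j$ refers to $\ov S$. Put
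$$v=P^2,\quad \tau_j=P\cdot B_j,\quad \tau=P\cdot B,\quad u=K\cdot E^\#,\quad q=K\cdot(K+D),\quad \pi=q+K\cdot E.$$
We have $\tau_j=\beta(B_j)-2-\sum1/d_i$, summing over the twigs which meet $B_j$. Also $\tau>0$, because $D$ is not negative definite. From $D\cdot(K+D)=-2$ we get
\begin{equation}\label{vol}
v=q-2+u+e,\qquad \tau=t-2-\sum_{i=1}^t\frac1{d_i}\ \ge\ t-2-e .
\end{equation}
From $(E^\#-\frac12E)^2\le0$ and $E^2=-2-K\cdot E$ we get
\begin{equation}\label{ubound}
u\ge\tfrac14(3K\cdot E-2).
\end{equation}

\begin{lemma}\label{pi}
We have $\pi\ge0$, and $\pi\ge1$ if $p$ is not Du Val. Moreover $q+2u\ge0$.
\end{lemma}
\begin{proof}
By Kawamata--Viehweg vanishing $\chi(K+\lceil P\rceil)\ge0$. If $p$ is Du Val then $\lceil P\rceil=K+D$ and this number is $q=\pi$. Otherwise $\lceil P\rceil=K+\Delta$ and it is $\pi-1$. The last claim follows from \eqref{ubound}.
\end{proof}

\subsection{Two inequalities}

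\begin{lemma}\label{bmy}
If $0<b\le1$ and $P-bB_j$ is pseudoeffective, then $v+b\tau_j+b^2B_j^2\le3/n$. In particular $v<3/n$.
\end{lemma}
\begin{proof}
By \cite[Theorem 0.1]{La}, a log canonical surface pair $(X,\Theta)$ with $\kappa(K_X+\Theta)\ge0$ satisfies $(K_X+\Theta)^2\le3e_{\rm orb}(X,\Theta)$. Take $\Theta=B-bB_j$. By continuity we may assume that $K_X+\Theta$ is big.

The set $X\setminus B$ contributes $1/n$ to $e_{\rm orb}$. Points on components with coefficient $1$ count as $0$. The image of a twig $T_i$ meeting $B_j$ counts as $b/d_i$, and the remaining points of $B_j$ count as $b$. So $e_{\rm orb}=1/n-b\tau_j$, which gives the inequality. For the last claim take $\tau_j>0$ and $b$ small.
\end{proof}

\begin{lemma}\label{fol}
Assume $\pi\ge1$.
\begin{enumerate}[(i)]
\item There is a nonzero $\sigma\in H^0(\Omega^1_{\ov S}(\log\Delta)\otimes K)$. The divisors $2K+\Delta$ and $2P-B$ are pseudoeffective.
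\item $\tau\le v+1/n$.
\item If $B$ is irreducible, then $B^2=\tau^2/v\le\tau\le1/n$ and $v+\tau+\tau^2/v\le3/n$.
\item If $B$ is irreducible, $n\ge5$ and $u<1$, then $t=3$ and $B$ has weight $1$ or $2$.
\item If $n\ge4$, there is no $(-1)$-curve $A\not\subseteq D$ with $A\cdot E=0$ and $A\cdot D=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Riemann--Roch and $\#\Delta=10-K^2$,
$$\chi(T_{\ov S}(-\log\Delta))=2K^2-10+\#\Delta+K\cdot\Delta=\pi .$$
A smooth variety of general type has a finite automorphism group \cite[11.12]{Ii}, so $h^0=0$. Hence $h^2>0$, and Serre duality gives $\sigma$. Dividing $\Omega^1(\log\Delta)$ by the saturated image of $\mathcal O(-K)$, we get a quotient with determinant $2K+\Delta-Z$, $Z\ge0$. Since $K+\Delta$ is pseudoeffective, so is the determinant of every quotient of $\Omega^1(\log\Delta)$ \cite[Theorem 1.3]{CP}. Finally, $2P-B$ is the direct image of $2K+\Delta$ on $X$.

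(ii) On local uniformizing charts of $X$ the divisor $B$ has normal crossings. So $\Omega^1_X(\log B)$ is an orbifold bundle with $c_1=P$ and $c_2=1/n$. The saturated image of $\sigma$ is an orbifold line bundle $L=-K_X+Z$, $Z\ge0$, and $L\cdot(P-L)\le c_2$. By Bogomolov--Sommese vanishing for log canonical pairs \cite[Theorem 4.11]{La}, $L$ is not big. Thus $L\cdot P\le0$ or $L^2\le0$, and in both cases $L\cdot P\le1/n$. It remains to note that $\tau-v=-K_X\cdot P\le L\cdot P$.

(iii) Here $\rho(X)=1$, so $vB^2=\tau^2$. As $L$ is not big, $K_X=P-B$ is nef. So $B^2\le\tau$, and \ref{bmy} applies with $b=1$. Its left side is at least $3\tau$.

(iv) If $t\ge4$, then $\tau\le\frac15$ forces $(d_i)=(2,2,2,3)$ and $\tau=\frac16$. Now $0<B^2\le\frac16$ gives $B^2=\frac16$ and $T_4=[2,2]$. So $v=\frac16$, and $q+u=0$ by \eqref{vol}. Then $u=q=\pi=0$, which is false. Hence $t=3$. If $B$ has weight $w$, then $0<\sum\wt e_i-w\le\frac15$ and $\frac45\le\sum\wt e_i<3$, so $w\in\{1,2\}$.

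(v) By \ref{known}(iii), $A$ meets $D$ in two distinct points. Define $P^+,v^+,\tau^+$ with $D+A$ in place of $D$. The divisor $P^+-P$ is effective and supported on $D+A$, and $P^+$ is non-negative on the components of $D+A$. So $P^+$ is nef and big. Since $\chi(S_0\setminus A)=0$, the proofs of \ref{bmy} and (ii) apply, and $0<\tau^+\le v^++1/n<1$.

The graph of $D+A$ has one cycle, so $\tau^+=\sum(1-1/d(T))$, summing over its maximal twigs. Hence there is one maximal twig and one branching component. The other components of $\Delta+A$ are orthogonal to $P^+$, so they are numerically independent, and the branching one is not in their span. This gives $\rho(\ov S)+1$ independent classes, a contradiction.
\end{proof}

\section{A minimal model for $K+\frac12D$}

\begin{construction}
Starting from $\ov S$, contract as long as possible a $(-1)$-curve which is disjoint from $E$ and has intersection number at most $2$ with the direct image of $D$. The curve may be a component of this image. Let $\varphi\colon\ov S\to V$ be the composition. Put $D_V=\varphi_*D$, $g=p_a(D_V)$ and $y=K_V^2-g$.
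\end{construction}

A \emph{center} is a point over which $\varphi$ is not an isomorphism. A \emph{separating node} is an ordinary double point whose removal disconnects the divisor.

\begin{lemma}\label{contr}\
\begin{enumerate}[(i)]
\item Every center is a singular point of $D_V$ other than a separating node. So $\varphi$ is an isomorphism near each twig of $D_V$, and these twigs are twigs of $D$.
\item A contracted curve not in $D$ is a $(-1)$-curve of $\ov S$ meeting $D$ transversally in two points.
\item $K_V\cdot(K_V+D_V)=q-g$. We have $g\ge0$, with equality only if $V=\ov S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of steps. Let $A$ be the next curve and $D'$ the current boundary. If $A\not\subseteq D'$, then by \ref{known}(iii) it meets $D'$ in two distinct smooth points. So it avoids earlier centers, which gives (ii). If $A\subseteq D'$, then $\beta(A)\in\{2,3\}$, because $D'$ is not negative definite and its tips have weight at least $2$. In both cases the image of $A$ is a singular point of the new boundary.

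Suppose a center is a separating node, and follow the blowups over it. The boundary stays connected, so each exceptional curve belongs to it, and each further center is again a separating node. The last exceptional curve is then a non-branching $(-1)$-curve of $D$, which is impossible.

Finally, $k=A\cdot D'-1\in\{0,1\}$. The contraction raises $p_a(D')$ by $k$ and lowers $K\cdot(K+D')$ by $k$. At the first step $k=1$, as $D$ is snc-minimal.
\end{proof}

Let $R$ be the sum of the maximal $(-2)$-twigs of $D_V$, and let $\delta=-(\Bk R)^2$. Thus $\delta=\sum k_i/(k_i+1)\le e$, where $k_i$ are the lengths of the chains of $R$. Contract $R+E$ to get a surface $Y$, and let $D_Y$ be the image of $D_V$. Put
\begin{align*}
M&=2K_Y+D_Y=2K_V+D_V+2E^\#-\Bk R,\\ H&=K_Y+D_Y=K_V+D_V+E^\#-\Bk R .
\end{align*}
The divisor $H$ is big. By \ref{contr}(iii),
\begin{equation}\label{num}
\begin{aligned}
K_V\cdot M&=y+q+2u,& H\cdot M&=2q-2+2u+\delta,\\
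M^2&=y+3q-2+4u+\delta,\qquad& D_V\cdot M&=q-2+\delta-y .
\end{aligned}
\end{equation}
Note that $M^2=K_V\cdot M+H\cdot M$. Each step of $\varphi$ is non-positive for $2K+D$, so on $\ov S$
\begin{equation}\label{zar}
2K+D+2E^\#=M+N,
\end{equation}
where $N-\Bk R$ is effective and $\varphi$-exceptional. In particular $(Y,\frac12D_Y)$ is klt.

\begin{proposition}\label{mmp}
If $M$ is not nef, then either $p$ is of type $A_1$, or $Y$ has only Du Val singularities, $\rho(Y)=1$ and $-M$ is ample on $Y$. If $\pi\ge1$, then $M$ is nef and $M\not\equiv0$.
\end{proposition}
\begin{proof}
We first show that $M\cdot\Gamma\ge0$ for every curve $\Gamma\not\subseteq R+E$ on $V$ such that $\Gamma+R+E$ is negative definite.

Let $\Gamma\subseteq D_V$ have weight $w$ and meet $s$ chains of $R$. Then $\beta(\Gamma)\ge s+1$ and
$$M\cdot\Gamma\ge4p_a(\Gamma)-4+w+\beta(\Gamma)-s/2 .$$
This is non-negative if $p_a(\Gamma)>0$ or $w\ge3$. If $\Gamma$ is a $(-2)$-curve, it is negative only for $(s,\beta)=(0,1),(1,2)$, and then $\Gamma\subseteq R$. If $\Gamma$ is a $(-1)$-curve, then $\beta(\Gamma)\ge4$ by construction and $s\le1$ by negative definiteness.

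Let $\Gamma\not\subseteq D_V$ and suppose $M\cdot\Gamma<0$. Then $\Gamma$ is a $(-1)$-curve and $\Gamma\cdot R\le1$, so $\Gamma\cdot D_V\le2$. By construction $\Gamma$ meets $E$. As $K_Y\cdot\Gamma<0$, it contracts on $Y$ to a klt point, so $\Gamma\cdot E=1$. By \ref{known}(iii) $\Gamma\cdot D_V=2$, and therefore $2E^\#\cdot\Gamma<\Bk R\cdot\Gamma$. By negative definiteness, $\Gamma$ meets an end of a chain of $R$ of some length $k$, and a component of $E$ of weight $w\ge k+2$. Then
$$2E^\#\cdot\Gamma\ge\frac{2(w-2)}w\ge\frac{2k}{k+2}>\frac k{k+1}\ge\Bk R\cdot\Gamma,$$
a contradiction.

So if $M$ is not nef, the cone theorem gives either $\rho(Y)=1$ with $-M$ ample, or a $\PP^1$-ruling of $Y$ with irreducible fibers $f$ and $D_Y\cdot f\le3$. In both cases $M$ is not pseudoeffective. By \ref{fol}(i) and \ref{pi}, $\pi=0$ and $p$ is Du Val.

In the ruled case, the fiber on $V$ containing $E$ consists of $E$, a unique $(-1)$-curve $C$ of multiplicity $m\ge2$, and at most one chain of $R$. By \ref{known}(iii) $C$ meets $D_V$ in at least two points, so $1<D_Y\cdot C\le3/m$. Thus $m=2$ and $C$ meets $R$. The fiber is $[2,1,2]$ by \cite[2.10(ii)]{P1}, so $E=[2]$.

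Finally suppose $\pi\ge1$ and $M\equiv0$. Then $2K_Y+D_Y$ is torsion. Let $Y'\to Y$ be the associated cyclic cover, which is \'etale off a finite set. Since $\Omega^1(\log\Delta)\otimes K\cong T(-\log\Delta)\otimes(2K+\Delta)$, the section $\sigma$ gives a nonzero vector field on $Y'$ tangent to the preimage $D'$ of $D_Y$. So the smooth locus of $Y'\setminus D'$ has infinitely many automorphisms. But it is of general type, because up to a finite set it is a finite \'etale cover of an open subset of $S_0$.
\end{proof}

\begin{lemma}\label{rat}
Assume $M$ is nef and $M\not\equiv0$. If $K_V\cdot M\ge0$, then $y+g<0$. In any case $y\le-1$.
\end{lemma}
\begin{proof}
Suppose $K_V\cdot M\ge0$ and $K_V^2\ge0$. As $V$ is rational, $-K_V$ is effective, so $K_V\cdot M=0$. Then $M^2=H\cdot M>0$, contrary to the Hodge index theorem. If $y\ge0$, then $K_V\cdot M\ge0$ by \ref{pi}, so the second claim follows.
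\end{proof}

\begin{lemma}\label{neg}
Assume $\pi\ge1$ and $n\ge4$. Then $\varphi$ contracts only components of $D$, and the following hold.
\begin{enumerate}[(i)]
\item A $(-2)$-twig of $D$ meeting a component of weight $1$ with $\beta=3$ is disjoint from $R$.
\item If $N'\ge0$ and $2K+D-N'$ is non-negative on the components of $N$, then $N\le N'$. A component of $D-R$ which meets $R$ is not a component of $N$.
\item Suppose all branching components of $D$ have $\beta=3$. If $g>0$, one of them has weight $1$. If $g=0$, all weights in $D$ are at least $2$, $K\cdot D=q-y$ and $\#D=10-y-\#E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from \ref{fol}(v) and \ref{contr}(ii). By \ref{mmp}, \eqref{zar} is a Zariski decomposition. By \ref{contr}(i), each chain of $R$ is a connected component of $\Supp N$. This and the negativity lemma give (ii).

For $T$ and $B_j$ as in (i), we have $N\ge\Bk T$ and $(2K+D-\Bk T)\cdot B_j<0$. So $T+B_j$ lies in one connected component of $\Supp N$, which is not a chain of $R$.

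For (iii), let $g=0$. A branching component of weight $w$ has $M$-degree at most $w-1$, and for $w=1$ it would have been contracted. The rest is clear.
\end{proof}

We shall use one special case of \ref{bmy} twice. Let $\pi\ge1$, and let $B_j$ have weight $1$, have $\beta=3$ and meet exactly two twigs. Then $B_j^2\ge-\tau_j$, so $b=\frac12$ gives
\begin{equation}\label{half}
v+\tau_j/4\le3/n .
\end{equation}

\section{Du Val points}

In this section $p$ is Du Val and $n\ge5$. Thus $u=0$, $\pi=q$, $\#E\ge4$ and $v<\frac35$.

We use the list of del Pezzo surfaces of Picard rank one with Du Val singularities \cite{MZ}. They have at most four singular points. Those of degree $d\ge2$ which have a point other than $A_1,A_2,A_3$ are the following:
$$d=5:\ A_4;\qquad d=4:\ D_5;\qquad d=3:\ E_6,\ A_5+A_1;$$
$$d=2:\ E_7,\ A_7,\ D_6+A_1,\ A_5+A_2,\ D_4+3A_1 .$$

\begin{proposition}\label{notnef}
$M$ is not nef.
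\end{proposition}
\begin{proof}
Suppose it is.

\begin{case} $q=0$. \end{case}
If $M\not\equiv0$, then $y\le-1$ by \ref{rat}, so $M^2\ge0$ gives $\delta\ge3$. Then $v=e-2\ge1$, which is false. Hence $M\equiv0$, so $\delta=2$ and $y=0$. Either $R$ consists of four disjoint curves or $\#R\ge6$. Since $1\le\rho(Y)=10-g-\#E-\#R$, the first holds and $\rho(Y)\le2-g$. If $\rho(Y)=1$, then $Y$ is a del Pezzo surface with five singular points, which is impossible.

So $g=0$ and $D-R$ has two components. They have $M$-degree $0$, so each meets an even number of the curves of $R$. If both meet two, then $v=0$. Otherwise one has weight $1$ and meets all four, and the other is a twig $[3]$. Then $v=\frac13$, $\tau=\frac23$ and $B^2=\frac43$. This contradicts \ref{bmy} with $b=\frac12$.

\medskip
Now let $q\ge1$. By \ref{fol}(ii) and \eqref{vol}, $t+q\le2v+\frac{21}5<6$. If $t=3$, then $e\ge1-\tau\ge\frac45$ by \ref{fol}(iii), so $q=v+2-e<2$. Thus
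$$q=1,\qquad t\le4,\qquad e<\tfrac85,\qquad K_V\cdot M=y+1,\qquad M^2=y+1+\delta .$$
By \ref{rat}, either $y=-1$ and $g=0$, or $y=-2$ and $\delta\ge1$. In the latter case $R$ has at least two chains. By \ref{fol}(iv), all branching components have $\beta=3$.

\begin{case} $q=1$, $t=3$. \end{case}
Let $g=0$. Then $B$ has weight $2$, so $\sum\wt e_i>2$. Also $\sum\#T_i\le5-y\le7$. As $\wt e_i\le\#T_i/(\#T_i+1)$, the twigs have lengths $2,2,3$. Hence $y=-2$ and $K\cdot D=3$. But $\tau\le\frac15$ forces the short twigs to be $[2,2]$ and the long one to have $d_i\le7$. So $K\cdot D\le1$, a contradiction.

Let $g>0$. By \ref{neg}(i), two maximal twigs have tips of weight $2$ and are not $(-2)$-twigs. Such a twig is $[2,3]$ or has $d_i\ge7$. Since $\sum1/d_i\ge\frac45$, one of the two is $[2,3]$ and the third twig is $[2]$. So $e>\frac35+\frac12+\frac12=\frac85$, a contradiction.

\begin{case} $q=1$, $t=4$. \end{case}
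Let $w_i$ be the weight of the tip of $T_i$. Let $g=0$. Then $\sum(w_i-2)\le1-y\le3$ and $\sum1/w_i<\frac85$. This forces $y=-2$. So two of the $w_i$ equal $2$, and $(w_i)=(2,2,3,4)$. Now $e<\frac85$ implies that all twigs are irreducible. So $D$ has the shape of an extended Dynkin diagram $\wt D_k$, with weights at least $2$. It is then negative semidefinite, contrary to $d(D)<0$.

Let $g>0$, and let $B_1,B_2$ be the branching components, $B_2$ of weight $1$. Let $T_3,T_4$ be the twigs meeting $B_2$. As $\tau<\frac45$, we have $\sum(e_i-1/d_i)<\frac25$. So each $T_i$ with $w_i=2$ is $[2]$ or $[2,2]$. By \ref{neg}(i), $R=T_1+T_2$.

We claim that $e_3+e_4\ge\frac12$. We may assume $w_3,w_4\ge3$. Then $N=\Bk R$ by \ref{neg}(ii), so the two tips have $M$-degrees $w_3-3$ and $w_4-3$. Their sum is at most $D\cdot M=\delta+1<3$. Hence $w_3+w_4\le8$, which gives the claim.

It follows that $\delta<\frac{11}{10}$, so $T_1=T_2=[2]$ and $v=e_3+e_4\ge\frac12$. Since $\tau_2\ge1-v$, we get $v+\tau_2/4\ge\frac58$, contrary to \eqref{half}.
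\end{proof}

\begin{proposition}\label{duval}
The point $p$ is of type $D_4$, and $S'$ is determined up to isomorphism.
\end{proposition}
\begin{proof}
By \ref{mmp} and \ref{notnef}, $\rho(Y)=1$ and both $H$ and $-M$ are ample. So $Y$ is a del Pezzo surface of some degree $d$, and the integer $k=-K_Y\cdot D_Y$ satisfies $d<k<2d$. In particular $d\ge2$. Adjunction gives
$$k(k-d)/d=H\cdot D_Y=2g-2+\delta,$$
where $\delta$ is determined by the singular points other than $p$. For $d=4,5$ we have $\delta=0$ and the left side is not an even integer. For $d=3$ it is $\frac43$ or $\frac{10}3$, while $\delta\in\{0,\frac12\}$. For $d=2$ we have $k=3$ and it is $\frac32$, which leaves only $D_4+3A_1$.

So $Y$ is a double plane branched along a quartic with an ordinary triple point and three nodes. Such a quartic consists of four lines, three of them concurrent. Let $L$ be the reduced preimage of the fourth line. Then $-K_Y\cdot L=1$ and
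$$Y\setminus L=\{\zeta^2=\xi^3+\eta^3\}\subseteq\C^3 .$$
The pole order along $L$ is the weighted degree, with weights $2,2,3$. This graded surface has trivial Picard group and $p\notin D_Y$. Hence $D_Y=3L+\operatorname{div}(a\zeta-b\xi-c\eta-1)$ for some constants $a,b,c$.

Suppose $a=0$. Then $D_Y=L+\Gamma$, where $\Gamma$ is the preimage of a line. As $D_Y$ has one branch at each $A_1$ point, this line avoids the singular points of the quartic. So $\Gamma$ is elliptic, which is impossible. We may therefore rescale to get $a=1$.

Now $D_Y\setminus L$ is the plane cubic $F=\xi^3+\eta^3-\zeta^2=0$, where $\zeta=1+b\xi+c\eta$. It has three distinct points at infinity, and $D_Y$ meets $L$ in three points. By \ref{contr}(ii), $\chi(Y\setminus D_Y)=1$, so the projective cubic has Euler characteristic $2$. It contains no line. Indeed, up to symmetry such a line would be $\xi+\eta=r$ with $r\ne0$, and $\xi^3+\eta^3$ is not a square on it. So the cubic is cuspidal.

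At the cusp $3\xi^2=2b\zeta$, $3\eta^2=2c\zeta$ and $\zeta\ne0$. By these equations the Hessian determinant of $F$ there equals $9\xi\eta$, so we may assume $\eta=0$. Then $c=0$, $\zeta=-2$, $\xi^3=4$ and $b=-3/\xi$. Thus $D_Y$ is unique up to an automorphism of $Y$. Finally, $\varphi$ contracts $\#D_Y-\rho(Y)=0$ curves outside $D$, so $S'=Y\setminus D_Y$.
\end{proof}

\section{Points which are not Du Val}

In this section $p$ is not Du Val, so $\pi\ge1$.

\subsection{Reduction to a finite list}

\begin{lemma}\label{curve}
The divisor $P-\frac12E^\#$ is nef, and $v\ge u/2$. If $v<u$, there is a $(-1)$-curve $C\not\subseteq D$ with the following properties.
\begin{enumerate}[(i)]
\item $C$ meets $E$ in at least two distinct points, and $C\cdot D=1$. It meets the $k$-th component of a maximal twig $T$.
\item Put $\alpha=d(T_{>k})/d(T)$ and $\alpha'=d(T_{<k})\alpha$. Then $\alpha'<1$ and $v\ge u(1-\alpha/(E^\#\cdot C))$.
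\item Put $c=\alpha/(1-\alpha')$, and let $C^+$ be the pull-back of $C$ under the contraction of $T$. Then $K+D^\#-cC^+$ is pseudoeffective.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{known}(iv), $K+D$ has a Zariski decomposition, whose negative part contains $\sum\Bk T_i$. So $F=K+D^\#=P-E^\#$ is pseudoeffective. Let $\varepsilon\le1$ be maximal such that $P-\varepsilon E^\#$ is nef. Intersecting with $F$ gives $v\ge\varepsilon u$. We may assume $\varepsilon<1$.

Only finitely many curves are negative on $F$, so one of them, $C$, is orthogonal to $P-\varepsilon E^\#$. It is not in $\Delta$ and lies in the negative part of $K+D$. Hence it is a $(-1)$-curve and $C+\sum T_i$ is negative definite. Now \cite[2.7]{P1} and \ref{known}(i),(iii) give (i).

We have $F\cdot C=-\alpha$ and $(C^+)^2=\alpha'-1<0$. So $F-cC^+$ is orthogonal to the components of $C+T$, and the negativity lemma gives (iii). Put $z=P\cdot C=E^\#\cdot C-\alpha$. Then $\varepsilon=z/(z+\alpha)$, which gives (ii). It remains to prove that $z\ge\alpha$, and for this we may assume $z<1$.

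Let $C^*=C^++C_E$ be the pull-back of $C$ from $X$. Let $E'\subseteq E$ be a minimal connected divisor with $C\cdot E'\ge2$. On its components $K+C+E'$ is non-negative, while $K+C+E^\#+C_E$ is trivial. Hence $E^\#+C_E\ge E'$, and
$$z+(C^*)^2=-2+(1-\alpha+\alpha')+(E^\#+C_E)\cdot C\ge1 .$$
By (iii), $v=P\cdot F\ge cz$. The Hodge index theorem gives $z^2\ge v(1-z)$. So $z>0$ and $z/(1-z)\ge c\ge\alpha/(1-\alpha)$, as required.
\end{proof}

\begin{corollary}\label{list}
Either $E=[3]$, or $E=[4]$, or $E$ is a chain with $K\cdot E=1$, $\#E\ge2$ and
$$(n,u)\in\{(5,\tfrac25),\ (7,\tfrac37),\ (9,\tfrac49),\ (11,\tfrac5{11}),\ (8,\tfrac12)\}.$$
\end{corollary}
\begin{proof}
We have $nu\le2nv<6$, and $u\ge\frac14$ by \eqref{ubound}. A small non-cyclic subgroup of $GL(2,\C)$ not contained in $SL(2,\C)$ has order at least $24$ \cite{Br}. So $E$ is a chain. If $K\cdot E\ge2$, then $u\ge1$ and $n\le5$. Since $[5]$ has $nu=9$, we get $E=[4]$. If $K\cdot E=1$, let $a-1$ and $b-1$ be the numbers of $(-2)$-curves on the two sides of the $(-3)$-curve. Then $n=ab+a+b$ and $nu=ab\le5$.
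\end{proof}

\subsection{Chains with one $(-3)$-curve}

\begin{proposition}\label{three}
If $K\cdot E=1$, then $E=[3]$.
\end{proposition}
\begin{proof}
Suppose $n\ge5$. We have $q=\pi-1\ge0$, $\tau<\frac45$ and
\begin{equation}\label{ebound}
e<2-q-u+3/n\le\tfrac{11}5-q .
\end{equation}
By \eqref{vol}, $t+q<5$. So either $q=1$ and $t=3$, or $q=0$ and $t\le4$. By \ref{fol}(iv), all branching components have $\beta=3$.

\begin{case} $q=1$. \end{case}
By Riemann--Roch $2K+D$ is effective. Intersecting it with $P-\frac12E^\#$ gives
\begin{equation}\label{low}
v\ge(u+\tau)/2 .
\end{equation}
Order $d_1\le d_2\le d_3$ and put $\Pi=d_1d_2d_3$. Since $\Pi B^2=|d(D)|=nh^2$, we have $nh^2v=\Pi\tau^2$. The function $v+\tau^2/v$ increases for $v\ge\tau$, so \ref{fol}(iii) and \eqref{low} give
$$\frac{u+3\tau}2+\frac{2\tau^2}{u+\tau}\le\frac3n .$$
If $n\ge7$, this yields $\tau<0.12$, and hence $\Pi\le126$. Then $nv\le126\tau^2<(3+7\tau)/2$, contrary to \eqref{low}.

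So $n=5$, and the inequality yields $\tau<0.19$. Suppose $(d_1,d_2)\ne(2,3)$. Then $(d_i)$ is one of $(2,4,\le16)$, $(2,5,\le9)$, $(2,6,6)$, $(3,3,\le6)$, $(3,4,4)$. If $2$ or $3$ divides two of the $d_i$, it divides $d(D)$. Then $h\ge2$ and $v\le\frac{128}{20}\tau^2$, contrary to \eqref{low}. For $(2,5,5)$ we get $v\le\frac1{10}$, again contrary to \eqref{low}. For $(2,5,7)$ and $(2,5,9)$, $d(D)$ is not divisible by $5$.

Thus $(d_1,d_2)=(2,3)$ and $0<B^2<\frac16$. From $0\le M^2=y+\frac{13}5+\delta$ and $e<\frac65$ we get $y\ge-3$. If $B$ has weight $2$, then $T_2=[2,2]$, $g=0$ and $K\cdot D\le4$. So $e_3\ge\frac16$ and $e>\frac65$, which is false.

Hence $B$ has weight $1$, $T_2=[3]$, $e_3<\frac{11}{30}$ and $\frac16<\wt e_3<\frac13$. The last component of $T_3$ has weight $4$, $5$ or $6$. So $\varphi$ contracts exactly $B$, $T_1$ and $T_2$, and turns this component into a cuspidal curve $\Gamma$ with $\Gamma^2\ge0$. We have $g=1$ and $\delta=0$, so $y=-2$ by \ref{rat}. Hence $\#D_V=9$, $M^2>0$ and $D_V\cdot M=1$. By the Hodge index theorem the integer $M\cdot\Gamma$ is positive, so the other components of $D_V$ have $M$-degree $0$. Then $T_3$ begins with $[3,2]$ and $e_3\ge\frac25$, a contradiction.

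\medskip
Now let $q=0$. If $y\le-2$, then $M^2\ge0$ gives $\delta\ge4-4u$, which contradicts \eqref{ebound} for each pair in \ref{list}. Thus
$$y=-1,\qquad M^2=\delta-3+4u,\qquad K_V\cdot M=2u-1,\qquad D_V\cdot M=\delta-1 .$$

\begin{case} $q=0$, $g=0$. \end{case}
By \ref{neg}(iii), $\#D\le9$ and $D$ consists of one $(-3)$-curve $D_0$ and $(-2)$-curves. The class $K+E^\#$ is a combination of components of $D$. It has degree $1$ on $D_0$, degree $0$ on the others, and square $u-1$. By Cramer's rule $d(D-D_0)=(1-u)d(D)<0$.

For a connected component $Z$ of $D-D_0$, let $Z'$ be $Z$ without the curve meeting $D_0$. Expanding $d(D)$, we get
$$\sum_Z\frac{d(Z')}{d(Z)}=3-\frac1{1-u}\ge1 .$$
A tree of at most six $(-2)$-curves with $\beta\le3$ is negative semidefinite. Some $Z$ has $d(Z)<0$, hence $\#Z\ge7$. The other terms of the sum then contribute at most $\frac12$, so $d(Z')<0$. It follows that $Z'$ is connected, $\#Z'=7$ and $Z=D-D_0$. So $d(Z)=2d(Z')-d(Z'')$, where $Z''$ has six components and $d(Z'')\ge0$. Thus $d(Z')/d(Z)\le\frac12$, a contradiction.

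\begin{case} $q=0$, $g>0$. \end{case}
We have $(K_V+E^\#)^2=g-1+u\ge u$, so the Hodge index theorem gives $uM^2\le(1-2u)^2$. For $u=\frac12$ it gives $M\equiv0$, contrary to \ref{mmp}. Hence $u=\frac{n-1}{2n}$ and
$$1<3-4u\le\delta\le1/u-1\le\tfrac32 .$$
In particular $D_V\cdot M\le\frac12$, so a component of $D$ with integral $M$-degree has degree $0$.

A component meeting exactly one chain of $R$, of length $k$, has $M$-degree at least $k/(k+1)$. Since $D_V\cdot M<\delta$, two chains of $R$ meet the same component $B_1$. They are maximal twigs of $D$, say $T_1$ and $T_2$. By \ref{neg}(i),(iii) there is a second branching component $B_2$, of weight $1$. It meets $T_3$ and $T_4$.

Suppose $R$ has a third chain. Then $\delta=\frac32$, $T_1=T_2=[2]$, $u=\frac25$ and $M^2=\frac1{10}$. Equality holds in the Hodge index theorem, so $K_V+E^\#\equiv-2M$. Let $\Gamma\subseteq D_V$ be the image of the first non-contracted curve on the path from $B_2$ to $B_1$. Its $M$-degree is integral, hence $0$, so $\Gamma$ is a $(-2)$-curve. Then $M\cdot\Gamma=0$ gives $\beta(\Gamma)=3$ if $\Gamma=\varphi(B_1)$, and $\beta(\Gamma)=2$ otherwise. In both cases the center $\varphi(B_2)$ is a separating node, contrary to \ref{contr}(i).

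So $\delta=e_1+e_2$. Put $s=e_3+e_4$. By \eqref{ebound} and \ref{fol}(ii),
$$s<3u-1+\frac3n,\qquad 2s\ge s+\frac1{d_3}+\frac1{d_4}\ge2-u-\frac1n .$$
These force $n=5$, $\frac7{10}\le s<\frac45$ and $\frac1{d_3}+\frac1{d_4}>\frac35$. So we may assume that $T_3=[2]$ and that $T_4$ is $[4]$, $[4,2]$, $[5,2]$ or $[5]$. Since $v=\delta+s-\frac85\ge e_4+\frac3{10}$ and $\tau_2=\frac12-\frac1{d_4}$, the first three contradict \eqref{half}.

Let $T_4=[5]$, and let $J$ be the third component meeting $B_2$. We compute on $\ov S$. If $J\ne B_1$ has weight $2$, then $T_3+2B_2+J$ is nef and has degree $-1$ on $2K+\Delta$, contrary to \ref{fol}(i). Hence \ref{neg}(ii) gives $N\le\Bk R+B_2+T_3$. So $M\cdot T_4\ge1$, a contradiction.
\end{proof}

\subsection{The $(-4)$-curve}

\begin{proposition}\label{four}
$E\ne[4]$.
\end{proposition}
\begin{proof}
Suppose $E=[4]$. Then $E^\#=\frac12E$, $u=1$ and $v<\frac34$. Take $C$ as in \ref{curve} and put $m=C\cdot E\ge2$. From $v\ge1-2\alpha/m$ we get $\alpha>m/8$. The divisor $E+\frac m{1-\alpha'}C^+$ is nef, and intersecting it with $K+D^\#$ gives $mc\le2$. Since $c\ge\alpha/(1-\alpha)>m/(8-m)$, we have $m\le3$.

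\begin{case} $m=3$. \end{case}
Here $\frac35<c\le\frac23$. This forces $k=1$ and $\frac38<\alpha\le\frac25$, so $d=d(T)\ge5$ and $v\ge\frac{11}{15}$. If $t=3$, then $\tau\ge\frac1{42}$, contrary to \ref{fol}(iii). So $t\ge4$, and the branching component $B_1$ meeting $T$ has $\tau_1\ge\frac3{10}$.

On $X$ the direct image of \eqref{zar} reads $2P-B=M_X+N_X$. Here $M_X$ is nef, and $N_X\ge0$ is supported on $B$. Let $\nu$ be its coefficient at $B_1$. The divisor $P-cC$ is pseudoeffective, $P\cdot C=\frac32-\alpha$ and $B\cdot C=B_1\cdot C=1/d$. Therefore
\begin{align*}
0\le M_X\cdot(P-cC)&\le2v-\tau-c\Big(3-2\alpha-\frac1d\Big)-\nu\Big(\tau_1-\frac cd\Big)\\
&<\frac32-\frac3{10}-\frac65=0,
\end{align*}
a contradiction.

\begin{case} $m=2$. \end{case}
The divisor $W=E+2C$ is nef and $W^2=K\cdot W=0$. Let $J$ be the component of $D$ meeting $C$. Write $D-J=D'+D''$ with $D'=T_{<k}$. As $\alpha>\frac14$, we have $d(D')\le3$, so $D'$ is $0$, $[2]$, $[3]$ or $[2,2]$.

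The curves $E$, $C$ and the components of $D-J$ are $\rho(\ov S)$ classes in the hyperplane $W^\perp$, so they are dependent. Intersecting a relation with $E$ shows that $W$ is numerically equivalent to a divisor supported on $D-J$. Now $D'$ is negative definite, $D''$ is connected and $W^\perp$ is negative semidefinite. So this divisor is effective, with support $D''$. Hence $\ov S$ has an elliptic fibration in which $E+C$ and $D''$ are the supports of two fibers.

The other fibers $F$ have total Euler number $\#D'+1\le3$. Counting the Picard rank gives $\sum(\#F-1)\le\#D'$. So the only one of them which can be reducible consists of $D'$ and one more curve. Then $D'\ne[3]$, since no fiber consists of a $(-3)$-curve and one other curve. As $K\cdot F=0$, these fibers are relatively minimal.

The relatively minimal model is a rational elliptic surface, with Euler number $12$. On it $E+C$ becomes a nodal curve $W_0$, and $D''$ becomes a simply connected fiber $F_\infty$ with Euler number at least $8$. So $F_\infty$ is of type $I_r^*$, $IV^*$, $III^*$ or $II^*$, and is not multiple.

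The curve $J\cong\PP^1$ is horizontal and meets each of our two fibers in one point. By the Hurwitz formula it is unramified elsewhere. So only $W_0$ can be multiple, and by the canonical bundle formula the canonical class of the minimal model is $-W_0$. Thus $K\equiv-W+C+G$, where $G$ is the relative canonical divisor of the $j$ blowups over $F_\infty$. The weight of $J$ is $1+G\cdot J$, so $j\ge1$.

A $(-1)$-curve of $D''$ meets at most two other components of $D''$. Being branching in $D$, it meets $J$, so it is unique. Hence $J$ is the last component of $T$, $\alpha=1/d(T)$ and $d(T)\le3$. It follows that $j\le G\cdot J\le2$, so $G\cdot J=j$, and that the last blowup is at a node of the fiber.

Now $K^2=-1-j$, $K\cdot T=j-1$, and $K\cdot D''$ is the number of blowups made at nodes of the fiber. So either $q=-1$, or $q=0$ and there are two blowups, both at nodes.

If $q=-1$, then $\delta\le e=v+2<3$. So $M^2=y-1+\delta\ge0$ and \ref{rat} give $y=-1$. Then $K_V\cdot M=0$, so $g=0$ by \ref{rat}. This is false, because $D$ contains a $(-1)$-curve with $\beta=3$.

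If $q=0$, then $T=[3]$. In type $I_r^*$ three twigs $[2]$ are untouched, so $e\ge\frac32+\frac13$. In the other types two arms are untouched and contribute at least $\frac12+\frac23$, while the tip of the third has weight at most $4$. So $e\ge\frac76+\frac14+\frac13=\frac74$. In all cases $v=e-1\ge\frac34$, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{main}(1)]
A Du Val point with $n\le4$ is $A_1$, $A_2$ or $A_3$. If $n\ge5$, it is $D_4$ by \ref{duval}. For any other point $E=[3]$ by \ref{list}, \ref{three} and \ref{four}.
\end{proof}

\section{Constructions}

We use the following criterion. Let $\Gamma$ be a reduced curve on a smooth projective surface $\Sigma$. If $(\Sigma,a\Gamma)$ is log canonical and $K_\Sigma+a\Gamma$ is ample for some $a\le1$, then $\Sigma\setminus\Gamma$ is of general type. Being of general type is not affected by removing finitely many points or by finite \'etale covers. Also, a normal affine surface with $\chi=1$ and $b_1=0$ is a $\Q$-homology plane. The configurations below are classical. Let $\omega$ be a primitive cube root of $1$.

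\begin{example}[$A_1$, $A_3$, $D_4$]\label{hesse}
Let $\Gamma\subseteq\PP^2$ be the dual Hesse arrangement
$$(x_0^3-x_1^3)(x_1^3-x_2^3)(x_2^3-x_0^3)=0 .$$
It has nine lines and twelve triple points. So $\chi(\PP^2\setminus\Gamma)=9$, and the criterion applies with $a=\frac23$. The group $\Z_3^2$ generated by $\operatorname{diag}(1,\omega,\omega^2)$ and the cyclic permutation acts freely off the triple points and permutes the lines transitively. Hence $Z=(\PP^2\setminus\Gamma)/\Z_3^2$ has $\chi=1$ and $b_1=0$. It is a smooth $\Q$-homology plane of general type.

The Hessian group $\Z_3^2\rtimes SL(2,\mathbb F_3)$ preserves $\Gamma$ \cite{AD}, so $Q_8\subseteq SL(2,\mathbb F_3)$ acts on $Z$. The lifts of $-1\in Q_8$ are the $\Z_3^2$-conjugates of the transposition of $x_1$ and $x_2$. Off $\Gamma$ this transposition fixes only $(0:1:-1)$. So $Q_8$ fixes one point of $Z$ and acts freely elsewhere. On the tangent plane it acts faithfully, hence through $SL(2,\C)$. The quotients of $Z$ by $\Z_2$, $\Z_4$ and $Q_8$ have one singular point each, of type $A_1$, $A_3$ and $D_4$ respectively.
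\end{example}

\begin{example}[$A_2$]\label{quartic}
The complement of the tricuspidal quartic
$$x_0^2x_1^2+x_1^2x_2^2+x_2^2x_0^2=2x_0x_1x_2(x_0+x_1+x_2)$$
is a well-known smooth $\Q$-homology plane, of general type by the criterion with $a=\frac56$. The cyclic permutation fixes only the point $(1:1:1)$ in it, with eigenvalues $\omega,\omega^2$. So the quotient has one point of type $A_2$. Quotients of order three were used earlier by Miyanishi and Sugie \cite{MS}.
\end{example}

\begin{example}[$\frac13(1,1)$]
Let $\Sigma=(\C/\Z[\omega])^2$, and let $\Gamma$ be the union of the elliptic curves $x_1=0$, $x_2=0$ and $x_1=x_2$. They are numerically independent and meet only at the origin. The divisor $\Gamma$ is ample. So $U=\Sigma\setminus\Gamma$ is affine and of general type (take $a=\frac23$), $\chi(U)=2$, and $H^1(U,\Q)=H^1(\Sigma,\Q)$.

Let $\Z_6$ act by exchanging the factors and multiplying by $\omega$. The exchange acts freely on $U$. Multiplication by $\omega$ has two fixed points in $U$, and the exchange interchanges them. So $U/\Z_6$ has $\chi=1$, $b_1=0$ and one singular point, of type $\frac13(1,1)$.
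\end{example}

These examples prove \ref{main}(2). Together with \ref{duval} they prove \ref{main}(3).

\begin{proof}[Proof of \ref{cones}]
If the plane has a non-quotient singularity, this is \cite[1.2]{P1}. Otherwise it has a non-cyclic quotient singularity not of type $D_k$. By \ref{main} its smooth locus is not of general type. By \cite[3.3]{P1} it is not affine-ruled and has one singular point. By \cite[1.1(3)]{P2}, such a plane either is $\C^2/G$ or has a point of type $D_k$.
\end{proof}

\begin{proof}[Proof of \ref{groups}]
Let $G$ act on $Z$ as in the statement. Since $\chi(Z)=1$, the action is not free. So $Z/G$ is a singular $\Q$-homology plane with smooth locus of general type. This smooth locus has Euler characteristic $0$, so the singular point has exactly one preimage. Thus $G$ is its local fundamental group, and \ref{main}(1) gives the list. All four groups occur by \ref{hesse} and \ref{quartic}.

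The automorphism group of a smooth $\Z$-homology plane of general type is cyclic and acts freely off one point \cite[Theorem 2]{GKMR}. Hence its order is at most four.
\end{proof}

\end{document}
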